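\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Examp}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\O}{\mathcal O}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Hc}{\mathsf H}
\newcommand{\Hb}{\overline{\mathsf H}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\fm}{\mathfrak m}
\renewcommand{\tt}{\mathtt t}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\mer}{\mathsf{mer}}
\DeclareMathOperator{\spl}{\mathsf{spl}}

\begin{document}

\title{Torsion of every 2-power order in the homology of matching complexes}
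\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the integral homology of the matching complex $M_n$ of the complete graph on $n$ vertices. We prove that its $2$-primary torsion has unbounded exponent: there is an element of order $2^m$ whenever $n\ge(2^{m+2}+1)^2$, and every finite abelian $2$-group occurs as a subgroup for all sufficiently large $n$. For even $n$, we determine exactly which homology groups contain an element of order $2$. The torsion is detected in a RoCK block of a symmetric group, where we describe the cohomology as an explicit lattice for a hyperoctahedral group.
\end{abstract}

\maketitle

\section{Introduction}\label{SIntro}

Let $M_n$ be the simplicial complex whose faces are the matchings of the complete graph on $\{1,\dots,n\}$. We index its homology by the number $d$ of uncovered vertices: for $d\equiv n\pmod 2$, set
\[
H_{n,d}:=\widetilde H_{(n-d)/2-1}(M_n;\Z).
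\]
Bouc~\cite{Bouc} determined $H_{n,d}\otimes\Q$ as a module for the symmetric group $\Sym_n$. In particular, $H_{n,d}$ is infinite for $d\geq 1$ exactly when $n\ge d^2$.

The torsion is much less well understood. Elements of order $3$ were found by Bouc, and then in many more degrees by Shareshian and Wachs~\cite{SW} and Jonsson~\cite{J08}. Babson, Bj\"orner, Linusson, Shareshian and Welker~\cite{BBLSW} asked whether any other torsion occurs. Jonsson~\cite{J09,J10} found elements of orders $5$, $7$, $11$ and $13$, and formulated a conjecture for all odd primes. His method passes to quotients by groups of even order, and so it leaves the $2$-primary part undetermined. The groups for $n\le12$ have no $2$-torsion, see~\cite[Table~1]{J10}, and we know of no published example of an element of even order. In this paper, we show that the $2$-primary torsion is in fact subject to no restriction at all.

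\begin{thm}\label{TMain}
Let $m\ge1$.
\begin{enumerate}[(i)]
\item Suppose that $d$ is even and $d\ge2^{m+1}$, or that $d\equiv1\pmod4$ and $d>2^{m+2}$. Then $H_{n,d}$ contains an element of order $2^m$ for all $n\ge d^2$ with $n\equiv d\pmod 2$.
\item Every finite abelian $2$-group embeds in a homology group of $M_n$ for all sufficiently large $n$.
\end{enumerate}
\end{thm}

For example, $\widetilde H_{27}(M_{64};\Z)$ has an element of order $4$, and $M_n$ has $2$-torsion for every $n\ge81$. Theorem~\ref{TMain} follows from a more precise statement. Write $v_2$ for the $2$-adic valuation. Given a triple $\bk=(k_1,k_2,k_3)$ of positive integers, define
\[
\nu(\bk):=\min_{0\le l\le k_3}v_2\left(\binom{k_1+l}{k_1}\binom{k_2+k_3-l}{k_2}\right).
\]

\begin{thm}\label{TNu}
Let $d=k_1+k_2+k_3+1$. Then $H_{n,d}$ contains an element of order $2^{\nu(\bk)}$ for all $n\ge d^2$ with $n\equiv d\pmod2$.
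\end{thm}

The bound $n\ge d^2$ cannot be lowered, and for even $n$ we obtain a classification.

\begin{thm}\label{TEven}
If $n<d^2$, then $H_{n,d}$ has no element of order $2$. If $n$ is even, then $H_{n,d}$ has an element of order $2$ if and only if $4\le d\le\sqrt n$.
\end{thm}

We do not obtain such a classification for odd $n$, nor do we determine the exact exponents.

The proof takes place in a RoCK $2$-block. Such blocks were related to wreath products by Chuang and Kessar~\cite{CK}, Turner~\cite{T} and Evseev~\cite{E}, and were described in terms of Khovanov--Lauda--Rouquier (KLR) algebras by Evseev and Kleshchev~\cite{EK}. The operators $\sigma_r$ and the splitting and merging maps in Section~\ref{SRock} are modelled on those of~\cite{E,EK}. To see elements of order $2^m$ we need them in the group algebra over the $2$-adic integers, so we construct them there directly.

The paper has the following structure. In Section~\ref{SPrelim}, we fix notation and show how torsion passes between different values of $n$. In Section~\ref{SRock}, we identify a truncation of a RoCK block with the group algebra of a hyperoctahedral group. In Section~\ref{SLattice}, we show that the cohomology in this block becomes a lattice of functions on oriented perfect matchings. In Section~\ref{STorsion}, we use invariants of $\mathrm{SL}_2$ to construct an element of large order in the cokernel of a restriction map, and deduce Theorems~\ref{TMain} and~\ref{TNu}. Section~\ref{SVanish} contains the proof of Theorem~\ref{TEven}.

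Throughout, $\O$ is the ring of $2$-adic integers and $K$ is its field of fractions. Modules are finitely generated, and a \emph{lattice} is an $\O$-free module. We write $s_r=(r,r+1)$ and $x^{(l)}=x^l/l!$.

\section{Symmetric groups and matching complexes}\label{SPrelim}

\subsection{Blocks and residues}
We refer to~\cite{K} for the facts in this subsection. Let $L_r=\sum_{a<r}(a,r)$ be the Jucys--Murphy elements, and let $z_n=L_1+\dots+L_n$, a central element of $\O\Sym_n$. The node $(a,b)$ of a Young diagram has \emph{content} $b-a$, and its \emph{residue} is its content modulo $2$. A partition with $b_i$ nodes of residue $i$ lies in the block labelled by $\be=b_0\al_0+b_1\al_1$. This block is non-zero if and only if its \emph{weight} $b_0-(b_0-b_1)^2$ is non-negative. Set
\[
\wt_0(\be):=1-2b_0+2b_1,\qquad \wt_1(\be):=2b_0-2b_1.
\]
We write $M^\be$ for the component of a module $M$ in the block $\be$.

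Let $E$ and $F$ be restriction and induction between consecutive symmetric groups. They decompose as $E_0\oplus E_1$ and $F_0\oplus F_1$, where $E_i$ and $F_i$ change the block by $-\al_i$ and $\al_i$ respectively. The Mackey formula gives an isomorphism
\begin{equation}\label{EMackey}
F_0E_1M\xrightarrow{\ \sim\ }E_1F_0M,\qquad g\otimes v\longmapsto gs_n\otimes v,
\end{equation}
for $\O\Sym_n$-modules $M$. On the Grothendieck group of finite modules, $E_i$ and $F_i$ give an integrable action of $\mathfrak{sl}_2$, in which the block $\be$ has weight $\wt_i(\be)$. Hence, for a finite module $M\ne0$ in the block $\be$:
\begin{enumerate}[(S1)]
\item if $\wt_i(\be)=-a\le0$ then $E_i^aM\ne0$, and if moreover $F_iM\neq0$ then $E_i^{a+1}M\ne0$;
\item if $a\geq 1$ and $E_i^aF_iM\ne0$, then $E_i^{a-1}M\ne0$.
\end{enumerate}

\subsection{Seminormal forms}\label{SSSemi}
The Specht module $S^\la$ over $K$ has a basis $\{f_\tt\}$ indexed by standard tableaux, on which $L_r$ acts by the content of $r$ in $\tt$. Put $\Delta_r:=L_{r+1}-L_r$. We normalise the basis so that, if $\Delta$ is the eigenvalue of $\Delta_r$ on $f_\tt$, then
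\begin{equation}\label{ESemi}
s_rf_\tt=\Delta^{-1}f_\tt+(1+\Delta^{-1})f_{s_r\tt},
\end{equation}
where $f_{s_r\tt}=0$ if $s_r\tt$ is not standard, see~\cite{HM,R}. The idempotents projecting onto the span of the $f_\tt$ with a given residue sequence lie in $\O\Sym_n$. Define
\[
\psi_r:=s_r\Delta_r-1,\qquad \partial_r:=(1+s_r)(1+\Delta_r)^{-1}.
\]
We use $\psi_r$ when the residues in positions $r$ and $r+1$ differ, and $\partial_r$ when they agree. In the latter case $1+\Delta_r$ is invertible over $\O$, so both operators preserve all lattices. They are versions of the KLR generators of~\cite{BK,HM}, and
\begin{equation}\label{EPsi}
\psi_rf_\tt=(1+\Delta)f_{s_r\tt},\qquad \partial_rf_\tt=\Delta^{-1}(f_\tt+f_{s_r\tt}).
\end{equation}
The $\psi_r$ satisfy the braid relations, interchange $L_r$ and $L_{r+1}$, and satisfy $\psi_r^2=1-\Delta_r^2$. Moreover,
\begin{equation}\label{ESlide}
\partial_r\psi_{r+1}\psi_r=\psi_{r+1}\psi_r\partial_{r+1},\qquad \partial_{r+1}\psi_r\psi_{r+1}=\psi_r\psi_{r+1}\partial_r .
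\end{equation}
On a run of equal residues, the $L_r$ and $\partial_r$ generate an action of the nil Hecke algebra, with $\partial_r$ corresponding to the divided difference $g\mapsto(g-s_rg)/\Delta_r$. This algebra is a matrix algebra over the ring $A_0$ of symmetric elements of its polynomial subalgebra $A$, see~\cite{KL}. Consequently, any module $N$ for it satisfies
\begin{equation}\label{ENil}
N\cong A\otimes_{A_0}N_0,
\end{equation}
where $N_0$ is the common kernel of the $\partial_r$. Also, $N_0$ is the image of the longest divided difference operator, and $N\mapsto N_0$ is exact.

\subsection{The cochain complex}
Let $C_d(n)$ be the $\O$-span of the oriented faces of $M_n$ with $d$ uncovered vertices. The coboundary $\mathfrak d\colon C_d(n)\to C_{d-2}(n)$ adds an edge in all possible ways. We denote its cohomology by $\Hc_d(n)$, and omit $n$ when a block is specified. We omit $d$ when we mean the sum over all degrees, and we write $\Hb:=\Hc/\Tors\Hc$. By the universal coefficient theorem,
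\begin{equation}\label{EUCT}
\Tors\Hc_{d-2}(n)\ \text{is isomorphic to the $2$-primary torsion subgroup of}\ H_{n,d}.
\end{equation}

\begin{thm}[\cite{Bouc}]\label{TBouc}
The module $\Hc_d(n)\otimes K$ is the multiplicity-free direct sum of the $S^\la$ for which $\la$ is a self-conjugate partition of $n$ with $d$ diagonal nodes.
\end{thm}

If $\mathfrak d^*$ is the boundary map, then $\mathfrak d\mathfrak d^*+\mathfrak d^*\mathfrak d=z_n$, cf.~\cite{Bouc,DW}. Indeed, both sides multiply a matching by $\binom d2+\frac{n-d}2$ and add all matchings obtained by moving one end of an edge to an uncovered vertex; the other terms cancel in pairs. Thus $z_n$ is null-homotopic and annihilates $\Hc(n)$. It follows that $\Hc^\be=0$ whenever $b_1$ is odd.

Define $\kappa\colon\Hc_d(n-2)\to\Hc_d(n)$ by $\kappa(h):=\{n-1,n\}\wedge h$. The matchings which cover $n$ span a subcomplex, and we obtain a short exact sequence of complexes
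\begin{equation}\label{ESES}
0\longrightarrow FC_d(n-2)\longrightarrow EC_d(n)\longrightarrow C_{d-1}(n-1)\longrightarrow0,
\end{equation}
which splits in each degree. Its long exact sequence, cf.~\cite{Bouc,J08}, is
\[
\cdots\longrightarrow F\Hc_d(n-2)\xrightarrow{\ \varphi\ }E\Hc_d(n)\xrightarrow{\ \theta\ }\Hc_{d-1}(n-1)\longrightarrow F\Hc_{d-2}(n-2)\longrightarrow\cdots,
\]
where $\varphi(g\otimes h)=g\kappa(h)$. Taking block components, we obtain isomorphisms
\begin{equation}\label{EIso}
\varphi\colon F_1\Hc_d^{\be-2\al_1}\xrightarrow{\ \sim\ }E_1\Hc_d^\be
\end{equation}
and exact sequences
\begin{equation}\label{ELES}
F_0\Hc_d^{\be-2\al_0}\xrightarrow{\ \varphi\ }E_0\Hc_d^\be\xrightarrow{\ \theta\ }\Hc_{d-1}^{\be-\al_0}\longrightarrow F_0\Hc_{d-2}^{\be-2\al_0}.
\end{equation}

\subsection{Propagation of torsion}

\begin{lemma}\label{LProp}
Fix $d$ and $m\geq1$, and set $T(n):=2^{m-1}\Tors\Hc_d(n)$.
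\begin{enumerate}[(i)]
\item If $n\ge2$ and $T(n)\ne0$, then $T(n+2)$ has at least $n+1$ elements of order $2$.
\item If $a\ge2$ and $E_i^aT^\be\ne0$, then $E_i^{a-2}T^{\be-2\al_i}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h\in T(n)$ have order $2$. The kernel of $\varphi$ on $F\Hc(n)$ is a quotient of $\Hc(n+1)$, so it is annihilated by $z_{n+1}$. The element $z_{n+1}(1\otimes h)=\sum_{a\le n}(a,n+1)\otimes h$ has non-zero components in exactly the cosets other than $\Sym_n$. Hence, as $g$ runs over coset representatives, the elements $z_{n+1}(g\otimes h)$ are non-zero and distinct. So are the elements $\varphi(g\otimes h)$.

(ii) The element $z_{n-1}$ is null-homotopic on the third term of~\eqref{ESES}. So its action on the second term factors, up to homotopy, through the first. Since $L_n=-z_{n-1}$ on $E\Hc(n)$, we get $L_nE_iT^\be\subseteq\varphi(F_iT^{\be-2\al_i})$.

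Now $L_n$ does not annihilate $E_i^aT^\be$. This is clear for $i=1$. For $i=0$, the relation $L_n=s_{n-1}L_{n-1}s_{n-1}+s_{n-1}$ would otherwise make $L_{n-1}$ invertible, contradicting the fact that it has residue $0$. Therefore $E_i^{a-1}F_iT^{\be-2\al_i}\ne0$, and we apply (S2).
\end{proof}

\section{RoCK blocks and hyperoctahedral groups}\label{SRock}

In Sections~\ref{SRock}--\ref{STorsion}, we fix an integer $u\ge3$ and set $w:=2u$ and $c:=2u-1$. Let $\rho=(c,c-1,\dots,1)$, let $\be_0$ be its block, and put $\be_j:=\be_0+j(\al_0+\al_1)$. Then $\wt_0(\be_j)=-c$, and the block $\be_j+\al_0$ has weight $j-c-1$. So this block is zero for $j\le c$.

\subsection{Domino tableaux}
For $j\le w$, the partitions in the block $\be_j$ are indexed by the pairs $(\mu^+,\mu^-)$ of partitions of total size $j$. One adds $2\mu^+_r$ nodes to row $r$ of $\rho$, and $2\mu^-_r$ nodes to column $r$, for all $r$; see~\cite{JM}. A node of $\mu^+$ with content $x$ corresponds to a horizontal domino with contents $(a,a+1)$, where $a=c+2x$. The same node of $\mu^-$ corresponds to a vertical domino with contents $(-a,-a-1)$. We denote these dominoes by $a^+$ and $a^-$. The partition is self-conjugate if and only if $\mu^+=\mu^-$.

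The block $\be_0$ is a matrix algebra over $\O$; fix a primitive idempotent $e_0$ of it. Then $e_0S^\la$ has a basis $\{f_\tt\}$ indexed by the standard tableaux of shape $\la/\rho$, and~\eqref{ESemi} holds for it. From now on, positions are counted after the first $|\rho|$ entries. For a residue sequence $\bi$ in these positions, let $e(\bi)$ be the product of $e_0$ with the corresponding idempotent. Set
\[
e_j:=e\big((1,0)^j\big),\qquad \Lambda_j:=e_j\,\O\Sym_{|\rho|+2j}\,e_j\qquad(j\le w).
\]
No partition in the blocks $\be_0,\dots,\be_{w-1}$ has an addable node of residue $0$. Hence, the tableaux that index the basis of $e_jS^\la$ add one domino at a time, and they correspond to the standard tableaux of shape $(\mu^+,\mu^-)$. Define elements of $\Lambda_j$ by
\[
a_r:=L_{2r-1},\qquad \eps_r:=L_{2r}-L_{2r-1},\qquad \sigma_r:=-1-\psi_{2r}\partial_{2r-1}\partial_{2r+1}\psi_{2r}.
\]
Thus $\eps_r$ acts as $1$ or $-1$ according to whether the $r$th domino is horizontal or vertical. Let $B_j=\{\pm1\}\wr\Sym_j$ be the hyperoctahedral group.

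\begin{prop}\label{PHyper}
The $\eps_r$ and $\sigma_r$ satisfy the relations of the standard generators of $B_j$, and $\Lambda_j=\O B_j$. The $B_j$-module $e_jS^\la$ is the irreducible module labelled by the conjugates of $\mu^+$ and $\mu^-$.
\end{prop}

\begin{proof}
Let $\eps$, $\eps'$ and $D$ be the eigenvalues of $\eps_r$, $\eps_{r+1}$ and $a_{r+1}-a_r$ on $f=f_\tt$. Let $f'$ be the basis vector obtained by interchanging dominoes $r$ and $r+1$, or $0$ if this is not possible. We apply~\eqref{EPsi} four times. Of the four terms produced by $\partial_{2r-1}\partial_{2r+1}$, two are killed by the final $\psi_{2r}$, because it would interchange the two nodes of a domino. We obtain
\[
(1+\sigma_r)f=-\frac{(1+D-\eps)\big((1-D+\eps)f+(1+D+\eps')f'\big)}{D(D+\eps'-\eps)}.
\]
The denominator is non-zero: we have $D\ne0$, and if $(\eps,\eps')=(1,-1)$ then $D\le-2$ because $j\le c+1$, and symmetrically for $(-1,1)$. Simplifying,
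\begin{equation}\label{ESigma}
\sigma_rf=
\begin{dcases*}
-\frac{2\eps}{D}f-\Big(1+\frac2D\Big)f'& if $\eps=\eps'$;\\
-\frac{D}{D-2}f'& if $(\eps,\eps')=(1,-1)$;\\
-\frac{D+2}{D}f'& if $(\eps,\eps')=(-1,1)$.
\end{dcases*}
\end{equation}
The diagonal coefficients are those of Young's seminormal form for $B_j$~\cite{R}, with contents $(c-\eps_ra_r)/2$. The product of the off-diagonal coefficients for an interchange and its reverse is $1-4/D^2$ in the first case and $1$ otherwise, as in that form. These coefficients depend only on the two dominoes involved, so~\eqref{ESigma} is a rescaling of Young's form. Hence $\O B_j\subseteq\Lambda_j$, with equality after tensoring with $K$.

Both orders are self-dual with respect to a weighted sum of the irreducible characters. For $\Lambda_j$, the weight attached to $\la$ is the inverse of the product of the hook lengths of $\la$. For $\O B_j$, it is the inverse of $2^j$ times the product of the hook lengths of $\mu^+$ and $\mu^-$. The even hook lengths of $\la$ are twice those of $\mu^+$ and $\mu^-$, so the two weights differ by a unit of $\O$. Therefore $\O B_j$ is unimodular for the form of $\Lambda_j$, and the two orders coincide.
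\end{proof}

\subsection{Splitting and merging}
Let $\ell=(\ell_1,\dots,\ell_s)$ be a composition of $w$, and let $G_\ell\le\Sym_w\le B_w$ be the corresponding Young subgroup. Put $\bi^\ell:=(1^{\ell_1},0^{\ell_1},\dots,1^{\ell_s},0^{\ell_s})$. For a lattice $M$ in the block $\be_w$, let $M_\ell\subseteq e(\bi^\ell)M$ be the common kernel of the $\partial_r$ belonging to the runs of $\bi^\ell$. The functor $M\mapsto M_\ell$ is exact.

Let $\partial_\ell$ be the product of the longest divided difference operators of these runs. Let $\psi_\ell$ be the product of the $\psi_r$ along the shortest permutation that sorts $(1,0)^w$ into $\bi^\ell$, and let $\psi_\ell^*$ be the reversed product. Define
\[
\mer_\ell:=\partial_\ell\psi_\ell\colon e_wM\longrightarrow M_\ell,\qquad \spl_\ell:=\psi_\ell^*\colon M_\ell\longrightarrow e_wM.
\]
For $1\le p\le s$, let $\tau_p$ be the sum of the $L_r$ over the residue-$0$ positions of the $p$th part, minus the sum over its residue-$1$ positions. On $e_wM$, it is the sum of the $\eps_r$ in that part. Both maps commute with the $\tau_p$.

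\begin{lemma}\label{LMerge}
We have $\mer_\ell\spl_\ell=\pm|G_\ell|$. Moreover, $\mer_\ell g=\mer_\ell$ and $g\spl_\ell=\spl_\ell$ for all $g\in G_\ell$.
\end{lemma}

\begin{proof}
Consider a part of size $q$, and denote the Jucys--Murphy elements of its two runs by $x_1,\dots,x_q$ and $y_1,\dots,y_q$. It contributes to $\mer_\ell\spl_\ell$ the result of applying both longest divided differences to $\prod_{r<t}(1-(x_t-y_r)^2)$. By degree, this is a constant, and only the top homogeneous component matters. Write the constant as an alternating sum over pairs of permutations, divided by two Vandermonde determinants, and put $y=x$. Only pairs of equal permutations survive, and they all contribute the same sign. So the constant is $\pm q!$. For $q=2$, it is $-2$.

Let $\sigma_r\in G_\ell$. By~\eqref{ESlide}, $\mer_\ell$ is a left multiple of $\partial_{2r-1}\partial_{2r+1}\psi_{2r}$, and $\spl_\ell$ factors as $\psi_{2r}$ applied to vectors killed by $\partial_{2r-1}$ and $\partial_{2r+1}$. The case $q=2$ now gives $\mer_\ell(1+\sigma_r)=2\mer_\ell$ and $(1+\sigma_r)\spl_\ell=2\spl_\ell$.
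\end{proof}

We also need transitivity. Write $\psi_{(w)}=\psi'\psi_\ell$. By~\eqref{ESlide}, the reversed product $\psi'^*$ maps $M_{(w)}$ to $M_\ell$. Factoring the longest divided differences through those of the parabolic subgroups, we also obtain a map $\mer'\colon M_\ell\to M_{(w)}$ such that
\begin{equation}\label{ETrans}
\spl_{(w)}=\spl_\ell\psi'^*,\qquad \mer_{(w)}=\mer'\mer_\ell.
\end{equation}

\subsection{The staircase lattice}
The block $\be_w+\al_0$ contains only the partition $\rho^+=(c+2,c+1,\dots,1)$, which is self-conjugate with $u+1$ diagonal nodes. Set
\[
P:=E_0\Hb_{u+1}^{\be_w+\al_0},
\]
the restriction of a lattice in $S^{\rho^+}$. Its constituents correspond to the pairs $((1^a),(1^b))$ with $a+b=w$. By Proposition~\ref{PHyper}, the $G_\ell$-invariants of $e_wP\otimes K$ have a basis of joint eigenvectors for the $\tau_p$, with each tuple of eigenvalues $\tau_p\in\{-\ell_p,-\ell_p+2,\dots,\ell_p\}$ occurring once.

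\begin{prop}\label{PCyclic}
There is an $\Sym_w$-invariant vector $p_0\in e_wP$, with a non-zero component in every constituent of $P\otimes K$, which has the following property. For each $\ell$, we have $P_\ell=\O[\tau_1,\dots,\tau_s]\,p_\ell$ for a vector $p_\ell$ satisfying $\spl_\ell(p_\ell)=p_0$.
\end{prop}

\begin{proof}
The skew diagram $\rho^+/\rho$ has $w$ nodes of odd content and $w+1$ nodes of even content, the latter being $-w,-w+2,\dots,w$. There are $w!\,(w+1)!$ standard tableaux of this shape with residue sequence $(1^w,0^{w+1})$. By~\eqref{ENil}, the vectors with this residue sequence that are killed by all the $\partial_r$ form a lattice $\O p$ of rank one. Again by~\eqref{ENil}, $P_{(w)}=\O[L_{2w+1}]\,p$ is cyclic of rank $w+1$. On it, the element $\tau$ attached to the composition $(w)$ equals $-L_{2w+1}$. Set $p_0:=\spl_{(w)}(p)$ and $p_\ell:=\psi'^*p$. By Lemma~\ref{LMerge} and~\eqref{ETrans}, it remains only to show that $p_\ell$ generates $P_\ell$.

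Put $\chi_q(x):=\prod_{l=1}^q(x-q+2l)$, so that $\chi_q(q)=2^qq!$. Then $\chi_w(\tau)p\notin2P_{(w)}$. Let $\chi:=\prod_p\chi_{\ell_p}(\tau_p)$. On $e_wP$, both $\chi$ and $\chi_w(\tau)$ are multiples of the projection onto the subspace where all $\eps_r$ equal $1$, and $w!\,\chi=|G_\ell|\,\chi_w(\tau)$. Hence
\[
|G_\ell|\mer'(\chi p_\ell)=\pm\mer_{(w)}(\chi p_0)=\pm\frac{|G_\ell|}{w!}\mer_{(w)}\spl_{(w)}(\chi_w(\tau)p)=\pm|G_\ell|\,\chi_w(\tau)p.
\]
It follows that $\chi p_\ell\notin2P_\ell$.

Now $P_\ell$ embeds in the $G_\ell$-invariants of $e_wP$. So it is a module for
\[
R:=\O[\tau_1,\dots,\tau_s]\big/\big((\tau_p-\ell_p)\chi_{\ell_p}(\tau_p)\mid 1\le p\le s\big),
\]
and its rank is at most that of $R$. The ring $R/2R$ has simple socle, spanned by $\chi$. Therefore $x\mapsto xp_\ell$ induces an injection $R/2R\to P_\ell/2P_\ell$, which must be an isomorphism.
\end{proof}

\section{The cohomology lattice}\label{SLattice}

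For $0\le j\le u$, set $N_j:=e_{2j}\Hb^{\be_{2j}}$. The self-conjugate partitions in the block $\be_{2j}$ correspond to the pairs $(\mu,\mu)$ with $|\mu|=j$, and they all have $u$ diagonal nodes. So $N_j$ lies in degree $u$ and, by Theorem~\ref{TBouc}, has rank $\binom{2j}{j}j!$. Our aim is to describe $N_u$ as a $B_w$-lattice.

\subsection{Adding edges}
We identify $\Hc\otimes K$ with a sum of Specht modules, and we record the entries added to a tableau by their contents. If $\la$ is self-conjugate and has an addable node of content $A>0$, let $\la+A$ be obtained by adding the nodes of contents $A$ and $-A$. The map $\kappa$ is equivariant, and its image is fixed by the last transposition. By~\eqref{ESemi}, there are scalars $\gamma(\la,A)$ such that
\[
\kappa(f_\tt)=\sum_{A>0}\gamma(\la,A)\,(f_{\tt,A,-A}+f_{\tt,-A,A})
\]
for all $\tt$ of shape $\la$. When we work with four consecutive positions below, we number them $1,2,3,4$.

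\begin{lemma}\label{LAnti}
If $A,B>0$ are the contents of distinct addable nodes of $\la$, then
\[
\gamma(\la,A)\gamma(\la+A,B)=-\gamma(\la,B)\gamma(\la+B,A).
\]
\end{lemma}

\begin{proof}
The permutation $s_2s_3s_1s_2$ interchanges the two new edges, so it negates $v:=\kappa^2(f_\tt)$. Hence $s_1s_2v=-s_3s_2v$. By~\eqref{ESemi}, the coefficients of $f_{\tt,B,A,-A,-B}$ in $s_1s_2v$ and $s_3s_2v$ are $\gamma(\la,A)\gamma(\la+A,B)$ and $\gamma(\la,B)\gamma(\la+B,A)$ respectively, each multiplied by $\big(1+\frac1{A+B}\big)\big(1+\frac1{B-A}\big)$. This factor is non-zero because $|A-B|\ge2$.
\end{proof}

Define $\omega\colon N_{j-1}\to N_j$ by $\omega(h):=e_{2j}\psi_2\kappa^2(h)$. By~\eqref{EPsi}, if the shape of $\tt$ corresponds to $(\mu,\mu)$, then
\begin{equation}\label{EOmega}
\omega(f_\tt)=\sum_a\Gamma(\mu,a)\big((2a+2)f_{\tt,a^+,a^-}-2a\,f_{\tt,a^-,a^+}\big).
\end{equation}
Here $a$ runs over the labels of the addable nodes of $\mu$, which are positive as $|\mu|<u$, and $\Gamma(\mu,a)=\gamma(\la,a)\gamma(\la+a,a+1)$.

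\begin{lemma}\label{LSym}
Let $h_0$ generate $N_0$. The vector $\omega^u(h_0)$ is annihilated by $\eps_{2r-1}+\eps_{2r}$ for $1\le r\le u$, and it is fixed by the stabiliser $\Sym_2\wr\Sym_u\le\Sym_w$ of the matching $\{\{1,2\},\dots,\{w-1,w\}\}$.
\end{lemma}

\begin{proof}
Since $\omega$ commutes with the operators on earlier dominoes, we may work with the last two or four dominoes, which we number from $1$. By~\eqref{EOmega}, $\omega(f_\tt)$ is killed by $\eps_1+\eps_2$. By~\eqref{ESigma} with $D=-2a$, it is fixed by $\sigma_1$.

It remains to show that $\sigma_2\sigma_1\sigma_3\sigma_2$ fixes $\omega^2(f_\tt)$. As this vector is fixed by $\sigma_1$ and $\sigma_3$, it suffices to consider its component $v$ with signs $(+,-,+,-)$. The coefficient of $f_{\tt,a^+,a^-,b^+,b^-}$ in $v$ is
\[
(2a+2)(2b+2)\,\Gamma(\mu,a)\,\Gamma(\mu',b),
\]
where $\mu'$ is $\mu$ with the node labelled $a$ added. If the two nodes can be added in either order, then this is symmetric in $a$ and $b$, by four applications of Lemma~\ref{LAnti}. The operator $\sigma_2$ contributes the symmetric factor $-(a+b+2)/(a+b)$.

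Write $g_{ab;a'b'}:=f_{\tt,a^+,b^+,a'^-,b'^-}$ and $D:=b-a$. Then $\sigma_2v$ is a linear combination of vectors $g_{ab;ab}+g_{ba;ba}$, where $g_{ba;ba}=0$ if $D=\pm2$. When $D=\pm2$, both $\sigma_1$ and $\sigma_3$ act on this vector by $-2/D$. Otherwise, by~\eqref{ESigma}, both send it to
\[
\frac2D(g_{ba;ba}-g_{ab;ab})-\Big(1+\frac2D\Big)g_{ba;ab}-\Big(1-\frac2D\Big)g_{ab;ba}.
\]
Hence $\sigma_1\sigma_2v=\sigma_3\sigma_2v$, as required.
\end{proof}

\subsection{Generation}

\begin{lemma}\label{LGen}
For $1\le j\le u$, we have $N_j=\O B_{2j}\cdot\omega(N_{j-1})$.
\end{lemma}

\begin{proof}
Put $\be=\be_{2j}$ and $\be'=\be_{2j-2}$. By~\eqref{EIso}, $E_1\Hc^{\be-\al_0}\cong F_1\Hc^{\be'+\al_0}=0$. Using~\eqref{EIso}, \eqref{EMackey} and~\eqref{ELES} in turn, we obtain a surjective homomorphism
\[
F_0F_1\Hc^{\be'}\xrightarrow{\ \sim\ }F_0E_1\Hc^{\be-2\al_0}\xrightarrow{\ \sim\ }E_1F_0\Hc^{\be-2\al_0}\longrightarrow E_1E_0\Hc^\be,
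\]
which descends to the torsion-free quotients. For $h\in N_{j-1}$, it sends $e_{2j-1}\otimes h$ to
\[
e_{2j}s_2\kappa^2(h)=(L_2-L_3)^{-1}\omega(h).
\]
The element $L_2-L_3$ is a unit of $\Lambda_{2j}$. By Proposition~\ref{PHyper}, it is therefore enough to prove that
\begin{equation}\label{EThin}
e_{l+1}F_0F_1M=\Lambda_{l+1}(e_{l+1}\otimes e_lM)
\end{equation}
for all modules $M$ in the block $\be_l$ with $l<w$.

This is clear if $M$ is generated by $e_lM$. By exactness, it remains to show that $e_lM=0$ implies $e_{l+1}F_0F_1M=0$. For a Specht module, Proposition~\ref{PHyper} and the branching rule for $B_l\le B_{l+1}$ give
\[
\dim e_{l+1}F_0F_1M=2(l+1)\dim e_lM.
\]
The reductions of Specht modules span the Grothendieck group in characteristic $2$, so the same identity holds for $M/2M$ in general. Nakayama's lemma now gives~\eqref{EThin}.
\end{proof}

An \emph{oriented matching} is a perfect matching of $\{1,\dots,w\}$ together with a labelling of the two ends of each edge by opposite signs. The group $B_w$ acts on functions on oriented matchings: $\Sym_w$ permutes the points, and $\eps_r$ multiplies by the sign of $r$. For a perfect matching $\fm$, let $\one_\fm$ be the indicator function of its orientations. Define
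\[
\mathcal M:=\bigoplus_\fm\O[\eps_1,\dots,\eps_w]\,\one_\fm,\qquad \one:=\sum_\fm\one_\fm.
\]

\begin{thm}\label{TLattice}
There is an isomorphism of $B_w$-lattices $\mathcal M\cong N_u$.
\end{thm}

\begin{proof}
The lattice $\mathcal M$ is the cyclic $\O B_w$-module defined by the relations in Lemma~\ref{LSym}. So there is a homomorphism $\mathcal M\to N_u$, and it is surjective by Lemma~\ref{LGen}. Both lattices have rank $(2u)!/u!$.
\end{proof}

\section{Elements of large order}\label{STorsion}

Fix $\bk=(k_1,k_2,k_3)$, and take $u=k_1+k_2+k_3$ and $\ell=(k_1+k_3,\,k_2+k_3,\,k_1+k_2)$. Write $G:=G_\ell$ and $\nu:=\nu(\bk)$. The composition $\ell$ divides $\{1,\dots,w\}$ into three parts. We use $e$ for a pair $pq\in\{13,23,12\}$ of parts, and we put $k_{13}:=k_1$, $k_{23}:=k_2$ and $k_{12}:=k_3$.

On an oriented matching, $\tau_p$ is the sum of the signs in the $p$th part, so $\tau_1+\tau_2+\tau_3=0$. Let $\Omega$ be the set of values taken by $\tau=(\tau_1,\tau_2,\tau_3)$. The \emph{base orientation} of an edge joining parts $p<q$ has sign $-1$ in part $p$. Reversing it adds $2$ to $\tau_p$ and $-2$ to $\tau_q$. Let $\mathsf T_e$ be the corresponding shift operator on functions of $\tau$.

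\subsection{A divided difference}
There is a perfect matching with exactly $k_e$ edges of type $e$ for each $e$. Let $\tau^0$ be the value of $\tau$ on its base orientation. For $\Phi\colon\Omega\to K$, define
\[
W(\Phi):=\Big(\prod_e\frac{(\mathsf T_e-1)^{k_e}}{2^{k_e}k_e!}\,\Phi\Big)(\tau^0).
\]
Only values of $\Phi$ on $\Omega$ occur here, since each point involved comes from an orientation of that matching.

\begin{lemma}\label{LW}
If $\Phi\in\O[\tau_1,\tau_2,\tau_3]$, then $W(\Phi)\in2^\nu\O$.
\end{lemma}

\begin{proof}
Eliminate $\tau_3$. Then $\mathsf T_e=\exp(2\mathsf D_e)$, where $\mathsf D_{13}=\partial/\partial\tau_1$, $\mathsf D_{23}=\partial/\partial\tau_2$ and $\mathsf D_{12}=\mathsf D_{13}-\mathsf D_{23}$. The series $(\exp(2x)-1)/2x=\sum_{l\ge0}2^lx^l/(l+1)!$ has coefficients in $\O$. So the operator in the definition of $W$ is the product of an operator preserving $\O[\tau_1,\tau_2]$ and
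\[
\mathsf D_{13}^{(k_1)}\mathsf D_{23}^{(k_2)}\mathsf D_{12}^{(k_3)}=\sum_{l=0}^{k_3}\pm\binom{k_1+l}{k_1}\binom{k_2+k_3-l}{k_2}\mathsf D_{13}^{(k_1+l)}\mathsf D_{23}^{(k_2+k_3-l)}.
\]
Divided powers of partial derivatives preserve $\O[\tau_1,\tau_2]$, and the result follows.
\end{proof}

\subsection{A function coming from invariant theory}
Let $\mathrm{SL}_2$ act on three vectors $(x_p,y_p)$, $p=1,2,3$. Its ring of invariants is the polynomial ring on the brackets $[pq]:=x_py_q-y_px_q$. Let $\mathcal R$ be the Reynolds operator. For a polynomial $g$, let $\mathcal P(g)$ be the coefficient of $\prod_e[e]^{(k_e)}$ when $\mathcal R(g)$ is expanded in monomials $\prod_e[e]^{(l_e)}$. Define $\Theta\colon\Omega\to K$ by
\[
\Theta(\tau):=2^u\,\mathcal P\Big(\prod_px_p^{(\ell_p+\tau_p)/2}y_p^{(\ell_p-\tau_p)/2}\Big).
\]
(The exponents here are ordinary powers.) Thus an edge of type $pq$ contributes $y_px_q$ in its base orientation and $x_py_q$ in the other one. Applying $\mathsf T_e-1$ replaces its contribution by $[e]$. In particular,
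\begin{equation}\label{EWTheta}
W(\Theta)=1.
\end{equation}

\begin{prop}\label{PTrace}
There exists $y_0\in\mathcal M$ such that $\sum_{g\in G}gy_0=\Theta(\tau)\one$.
\end{prop}

\begin{proof}
Let $\fm$ be a perfect matching with $m_e$ edges of type $e$ and $n_p$ edges inside part $p$. For a set $S$ of edges of $\fm$ that join different parts, put $v_{\fm,S}:=\prod(1+\eps_r)\one_\fm\in\mathcal M$, where $r$ runs over the smaller endpoints of the edges in $S$. Newton's expansion gives
\[
\Theta(\tau)\one=\sum_{\fm,S}c_{\fm,S}v_{\fm,S},\qquad
c_{\fm,S}=2^L\,\mathcal P\Big(\prod_{e=pq}[e]^{l_e}(y_px_q)^{m_e-l_e}\prod_p(x_py_p)^{n_p}\Big),
\]
where $S$ has $l_e$ edges of type $e$ and $L:=u-|S|$. The group $G$ permutes the pairs $(\fm,S)$ and preserves the coefficients. The stabiliser of $(\fm,S)$ has order
\[
\prod_el_e!\,(m_e-l_e)!\ \prod_p2^{n_p}n_p!,
\]
and it suffices to show that this number divides $c_{\fm,S}$ in $\O$.

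Let $X=(X_{pq})$ be the upper triangular $3\times3$ matrix with $X_{pq}=\xi_{pq}$ for $p<q$ and $X_{pp}=\xi_p/2$, where the $\xi$'s are indeterminates. Put $Z:=\sum_{p,q}X_{pq}y_px_q$. The quotient of $c_{\fm,S}$ by the order of the stabiliser is a coefficient of the polynomial
\[
\mathcal P\Big(\prod_e[e]^{(l_e)}\cdot2^LZ^{(L)}\Big).
\]
Let $\mathcal D$ be the $\O[\xi]$-span of the monomials $\prod_e[e]^{(l_e)}$. It is a divided power algebra, so it is enough to prove that $2^L\mathcal R(Z^{(L)})\in\mathcal D$.

The group $\mathrm{SL}_2$ acts by conjugation on the $2\times2$ matrix $Y:=\sum_{p,q}X_{pq}(x_q,y_q)^{\mathrm T}(y_p,-x_p)$, whose upper left entry is $Z$. Hence $Z^L$ is a diagonal entry of the $L$th symmetric power of $Y$. By Schur's lemma, its average is the trace of that power divided by $L+1$:
\[
\mathcal R(Z^L)=\frac1{L+1}\sum_{0\le s\le L/2}(-1)^s\binom{L-s}{s}(\operatorname{tr}Y)^{L-2s}(\det Y)^s.
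\]
We have $\operatorname{tr}Y=-\sum_e\xi_e[e]$. By the Cauchy--Binet formula, $\det Y=\sum_{e,e'}X_{e,e'}[e][e']$, where $X_{e,e'}$ denotes a $2\times2$ minor of $X$. A principal minor contributes $\frac12\xi_p\xi_q[pq]^{(2)}$, and every other minor lies in $\frac12\O[\xi]$. So $\operatorname{tr}Y$ and $2\det Y$ lie in the augmentation ideal of $\mathcal D$, and their divided powers lie in $\mathcal D$. Now
\[
2^L\mathcal R(Z^{(L)})=\sum_{0\le s\le L/2}(-1)^s\,\frac{2^{L-s}(L-s)!}{(L+1)!}\,(\operatorname{tr}Y)^{(L-2s)}(2\det Y)^{(s)}.
\]
With $b=L-s$, we have $L+1\le2b+1$ and $v_2((2b+1)!)=v_2(2^bb!)$. So all the coefficients lie in $\O$.
\end{proof}

\begin{Examp}
Let $\bk=(1,1,1)$, so that $\ell=(2,2,2)$ and $\nu=1$. Then $\Omega$ consists of $0$ and the six permutations of $(2,0,-2)$, and
\[
\Theta=\pm\tfrac1{12}(\tau_1-\tau_2)(\tau_2-\tau_3)(\tau_3-\tau_1).
\]
The function $\Theta$ takes values in $\O$. By Lemma~\ref{LW} and~\eqref{EWTheta}, it is not the restriction of a polynomial over $\O$.
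\end{Examp}

\subsection{Proofs of Theorems~\ref{TNu} and~\ref{TMain}}

\begin{prop}\label{PCoker}
The module $F_0\Hc_{u-1}^{\be_w-\al_0}$ contains an element of order $2^\nu$.
\end{prop}

\begin{proof}
Write $H:=\Hb_u^{\be_w}$ and identify $e_wH$ with $\mathcal M$ by Theorem~\ref{TLattice}. Consider the map $\theta\colon P\to H$ induced by~\eqref{ELES}, and let $p_0$ and $p_\ell$ be as in Proposition~\ref{PCyclic}. The vector $\theta(p_0)$ is $\Sym_w$-invariant, and $\Sym_w$ is transitive on oriented matchings. Hence $\theta(p_0)=\zeta\one$ for some $\zeta\in\O$.

We claim that $\zeta\ne0$. Removing the last diagonal node of $\rho^+$ gives a constituent of $P\otimes K$ with $u$ diagonal nodes. By Theorem~\ref{TBouc}, it does not occur in $F\Hc_{u+1}\otimes K$. So $\theta$ is injective on it, by~\eqref{ELES}, and the claim follows from Proposition~\ref{PCyclic}.

Let $y_0$ be as in Proposition~\ref{PTrace}, and set $y:=\mer_\ell(y_0)\in H_\ell$. By Lemma~\ref{LMerge},
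\[
|G|\,y=\Theta(\tau)\mer_\ell(\one),\qquad |G|\,\theta(p_\ell)=\pm\mer_\ell\theta(p_0)=\pm\zeta\mer_\ell(\one).
\]
Thus $y=\pm\zeta^{-1}\Theta(\tau)\theta(p_\ell)$, and so $y$ has finite order modulo $\theta(P)$.

Suppose that $2^my\in\theta(P)$. Then $2^my\in\theta(P_\ell)$ by exactness, so $2^my=\Phi(\tau)\theta(p_\ell)$ for some $\Phi\in\O[\tau_1,\tau_2,\tau_3]$ by Proposition~\ref{PCyclic}. Applying $\spl_\ell$, we see that $\Phi=\pm2^m\zeta^{-1}\Theta$ as functions on $\Omega$. Now Lemma~\ref{LW} and~\eqref{EWTheta} give $2^m\zeta^{-1}\in2^\nu\O$, whence $m\ge\nu$.

We have shown that $H/\theta(P)$ has an element of order $2^\nu$. This group is the quotient of the cokernel of $\theta\colon E_0\Hc_{u+1}^{\be_w+\al_0}\to\Hc_u^{\be_w}$ by a finite subgroup. So the cokernel also has such an element, and it embeds in $F_0\Hc_{u-1}^{\be_w-\al_0}$ by~\eqref{ELES}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TNu}]
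We may assume that $\nu\ge1$. Note that $d=u+1$, and set $T(n):=2^{\nu-1}\Tors\Hc_{u-1}(n)$. By~\eqref{EUCT} and Lemma~\ref{LProp}(i), it suffices to show that $T(d^2)\ne0$.

By Proposition~\ref{PCoker}, $F_0T^{\be}\ne0$ for $\be=\be_w-\al_0$. This is a block of $\Sym_n$ with $n=(2u+1)(u+1)-2$. Since $\wt_0(\be)=2-c$, (S1) gives $E_0^{c-1}T^\be\ne0$. Applying Lemma~\ref{LProp}(ii) repeatedly, we obtain $T^{\be'}\ne0$ for $\be'=\be-(c-1)\al_0$. Here $\wt_1(\be')=1-c$.

In general, if $T^{\be''}\ne0$ and $\wt_i(\be'')=-a\le 0$, then (S1) and Lemma~\ref{LProp}(ii) allow us to subtract $2\lfloor a/2\rfloor\al_i$ from $\be''$. We do this starting from $\be'$, with $i$ alternately $1$ and $0$. The successive values of $a$ are $c-1,c-2,c-5,c-6,\dots$, so the numbers of nodes removed are $c-1,c-3,c-5,\dots,2$. We arrive at a non-zero component of $T(n)$ with
\[
n=(2u+1)(u+1)-2-(2u-2)-u(u-1)=(u+1)^2.\qedhere
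\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TMain}]
Let $k_1=k_2=2^b-1$. For $l\ge1$ we have
\[
\binom{k_1+l}{l}=\frac{2^b}{l}\binom{k_1+l}{l-1}.
\]
For any $0\le l\le k_3$, one of $l$ and $k_3-l$ is non-zero and has valuation at most $v_2(k_3)$. Hence $\nu(\bk)\ge b-v_2(k_3)$.

If $d$ is even, take $b=m$ and $k_3=d+1-2^{m+1}$, which is odd. If $d\equiv1\pmod4$, take $b=m+1$ and $k_3=d+1-2^{m+2}$, which has valuation $1$. In both cases $k_3>0$ and $\nu(\bk)\ge m$, so (i) follows from Theorem~\ref{TNu}.

For (ii), choose an even and an odd value of $d$ as in (i). For each of them, Lemma~\ref{LProp}(i) shows that the number of elements of order $2$ in $2^{m-1}\Tors\Hc_{d-2}(n)$ tends to infinity as $n\to\infty$ with $n\equiv d\pmod2$. So, for any $r$, the group $H_{n,d}$ contains $(\Z/2^m\Z)^r$ once $n$ is large enough.
\end{proof}

\section{The range of 2-torsion}\label{SVanish}

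The argument in this section uses a contraction complex of the kind introduced by Gow~\cite{G}. Let $\mathbb F$ be an algebraically closed field of characteristic $2$.

\begin{prop}\label{PVanish}
If $n<d^2$, then the complex $C(n)\otimes\mathbb F$ is exact in degree $d$.
\end{prop}

\begin{proof}
Let $U$ have basis $u_1,\dots,u_N$, where $N\ge n$ is even. Regard
\[
\mathcal K:=\Lambda(U)\otimes S(\Lambda^2U)
\]
as the space of polynomial maps from alternating forms on $U$ to $\Lambda(U)$. Contraction with the form is a $\mathrm{GL}(U)$-equivariant differential on $\mathcal K$, since the characteristic is $2$. The weight space of weight $(1^n,0^{N-n})$ is $C(n)\otimes\mathbb F$, with $d$ equal to the exterior degree.

Each homogeneous component of $S(\Lambda^2U)$ has a filtration by the dual Weyl modules $\nabla(\mu)$ in which all columns of $\mu$ have even length, each occurring once~\cite{Bof}. So the terms of $\mathcal K$ have good filtrations, with multiplicities given by Pieri's rule. The canonical good filtration is functorial~\cite[II.4]{Jan}. Hence the part of $\mathcal K$ of polynomial degree $n$ is filtered by the complexes $\nabla(\la)\otimes\mathcal K_\la$, where $\la$ is a partition of $n$ and $\mathcal K_\la$ is the complex of highest weight vectors of weight $\la$. We compute the cohomology of $\mathcal K_\la$.

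The forms $\sum_it_i\,u_{2i-1}^*\wedge u_{2i}^*$ have dense orbit under the unipotent radical of the Borel subgroup, so a highest weight vector is determined by its values on them. These values are fixed by the root subgroups attached to the pairs $(2i-1,2i)$. They therefore lie in the subalgebra generated by the $u_{2i-1}$ and the $v_i:=u_{2i-1}\wedge u_{2i}$. Thus $\mathcal K_\la=0$ unless $\la_{2i-1}-\la_{2i}\in\{0,1\}$ for all $i$. Call the $i$th pair \emph{odd} or \emph{even} according to this difference.

A highest weight vector restricts to the product of $\prod_it_i^{\la_{2i}}\prod_{i\text{ an odd pair}}u_{2i-1}$ with a polynomial in the $v_i/t_i$, where $i$ runs over the non-zero even pairs. This polynomial has degree at most one in each variable, and it is symmetric in each run of equal pairs. A run of length $r$ thus contributes the span of the elementary symmetric polynomials $\mathsf e_0,\dots,\mathsf e_r$. Pieri's rule gives $\dim\mathcal K_\la=\prod(r+1)$, with the product taken over these runs, so all such polynomials occur.

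The differential sends $v_i$ to $t_i$, and hence $\mathsf e_j$ to $(r-j+1)\mathsf e_{j-1}$. The cohomology of the complex attached to a run is therefore spanned by $\mathsf e_0$ if $r$ is even, and is zero if $r$ is odd. So $\mathcal K_\la$ has cohomology only when $d$ is the number of odd pairs. The sums $\la_{2i-1}+\la_{2i}$ over the odd pairs are distinct odd numbers, which forces $n\ge d^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TEven}]
If $n<d^2$, then $H_{n,d}/2H_{n,d}=0$ by Proposition~\ref{PVanish}, which gives the first assertion. Now let $n\geq 2$ be even. The group $H_{n,0}$ is free, being the top homology group. Every perfect matching is, up to sign, the coboundary of the matching obtained by deleting one of its edges. So $\Hc_0(n)=0$, and $H_{n,2}$ has no $2$-torsion by~\eqref{EUCT}. Finally, if $4\le d\le\sqrt n$, then $H_{n,d}$ has an element of order $2$ by Theorem~\ref{TMain}(i) with $m=1$.
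\end{proof}

\begin{thebibliography}{99}

\bibitem{BBLSW}
E.~Babson, A.~Bj\"orner, S.~Linusson, J.~Shareshian, and V.~Welker, \emph{Complexes of not $i$-connected graphs}, Topology \textbf{38} (1999), 271--299.

\bibitem{Bof}
G.~Boffi, \emph{On some plethysms}, Adv. Math. \textbf{89} (1991), 107--125.

\bibitem{Bouc}
S.~Bouc, \emph{Homologie de certains ensembles de $2$-sous-groupes des groupes sym\'etriques}, J. Algebra \textbf{150} (1992), 158--186.

\bibitem{BK}
J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009), 451--484.

\bibitem{CK}
J.~Chuang and R.~Kessar, \emph{Symmetric groups, wreath products, Morita equivalences, and Brou\'e's abelian defect group conjecture}, Bull. London Math. Soc. \textbf{34} (2002), 174--185.

\bibitem{DW}
X.~Dong and M.~L. Wachs, \emph{Combinatorial Laplacian of the matching complex}, Electron. J. Combin. \textbf{9} (2002), R17.

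\bibitem{E}
A.~Evseev, \emph{RoCK blocks, wreath products and KLR algebras}, Math. Ann. \textbf{369} (2017), 1383--1433.

\bibitem{EK}
A.~Evseev and A.~Kleshchev, \emph{Blocks of symmetric groups, semicuspidal KLR algebras and zigzag Schur--Weyl duality}, Ann. of Math. \textbf{188} (2018), 453--512.

\bibitem{G}
R.~Gow, \emph{Contraction of exterior powers in characteristic $2$ and the spin module}, Geom. Dedicata \textbf{64} (1997), 283--295.

\bibitem{HM}
J.~Hu and A.~Mathas, \emph{Seminormal forms and cyclotomic quiver Hecke algebras of type $A$}, Math. Ann. \textbf{364} (2016), 1189--1254.

\bibitem{JM}
G.~James and A.~Mathas, \emph{Hecke algebras of type $A$ with $q=-1$}, J. Algebra \textbf{184} (1996), 102--158.

\bibitem{Jan}
J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed., American Mathematical Society, Providence, RI, 2003.

\bibitem{J08}
J.~Jonsson, \emph{Exact sequences for the homology of the matching complex}, J. Combin. Theory Ser. A \textbf{115} (2008), 1504--1526.

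\bibitem{J09}
J.~Jonsson, \emph{Five-torsion in the homology of the matching complex on $14$ vertices}, J. Algebraic Combin. \textbf{29} (2009), 81--90.

\bibitem{J10}
J.~Jonsson, \emph{More torsion in the homology of the matching complex}, Experiment. Math. \textbf{19} (2010), 363--383.

\bibitem{KL}
M.~Khovanov and A.~D. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009), 309--347.

\bibitem{K}
A.~Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, Cambridge, 2005.

\bibitem{R}
A.~Ram, \emph{Seminormal representations of Weyl groups and Iwahori--Hecke algebras}, Proc. London Math. Soc. \textbf{75} (1997), 99--133.

\bibitem{SW}
J.~Shareshian and M.~L. Wachs, \emph{Torsion in the matching complex and chessboard complex}, Adv. Math. \textbf{212} (2007), 525--570.

\bibitem{T}
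W.~Turner, \emph{Rock blocks}, Mem. Amer. Math. Soc. \textbf{202} (2009), no.~947.

\end{thebibliography}

\end{document}
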